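\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\textbox}[2]{\begin{center}\fbox{\begin{minipage}{0.95\linewidth}
\textbf{#1}\par #2\end{minipage}}\end{center}}

\title{A Short Proof of the Tight Bounds for\\ Linear Sketches of Approximate Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna, Li, and Yaroslavtsev proved that the smallest linear sketch yielding an
$O(n^\eps)$-approximate maximum matching of an $n$-vertex graph has $n^{2-3\eps\pm o(1)}$ bits, for
$0<\eps<1/2$. We give short, self-contained proofs of both directions.

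The upper bound uses one random coloring of the vertices and is analyzed by counting collisions. The
lower bound estimates one conditional entropy in two ways. It needs neither Ruzsa--Szemer\'edi graphs
nor the communication reductions in the later proof of Dark and Konrad. It gives the sharp bound
$\Omega(n^{2-3\eps})$ for every constant success probability, already on simple bipartite graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

When a graph is too large to store and keeps changing, one would like to maintain a small summary from
which a solution can later be extracted. The standard model for this task is the following.

\begin{definition}[\cite{AGM12}]
A \emph{dynamic graph stream} on $V=[n]$ is a sequence of updates to a vector
$x\in\mathbb{Z}^{\binom V2}$ that starts at zero. Each update adds $+1$ or $-1$ to one coordinate, and
all coordinates stay non-negative. The input graph $G$ has $x_e$ copies of each pair $e$ at the end.
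\end{definition}

As usual, multiplicities are bounded by a polynomial in $n$, and $\Ot$ hides factors polylogarithmic in
$n$. We write $\opt$ for the size of a maximum matching of $G$. A matching of $G$ is
\emph{$\alpha$-approximate} if it has at least $\opt/\alpha$ edges.

Without deletions, the greedy algorithm finds a $2$-approximate matching in $\Ot(n)$
space~\cite{FKMSZ05}. Deletions make the problem much harder, as shown independently by
Konrad~\cite{Konrad15} and by Assadi, Khanna, Li, and Yaroslavtsev~\cite{AKLY15}. The latter paper
determined the tradeoff between space and approximation for linear sketches.

\paragraph{Linear sketches.}
A \emph{linear sketch} uses random coins to choose a linear map $A$, independently of the input, and
stores $Ax$. Its answer is an arbitrary function of $Ax$ and the coins. Its \emph{size} is the
worst-case number of bits stored. Our upper bound counts the coins toward the size. Our lower bound
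does not, and uses only two properties of a sketch of size $s$ with fixed coins: $A(x+y)=Ax+Ay$, and
$Ax$ takes at most $2^s$ values on the permitted inputs.

\subsection{Our results}

We reprove the main result of~\cite{AKLY15}, which consists of its Theorems~1 and~2. The bounds are
known, and our contribution is their proofs. The first half is an algorithm.

\begin{theorem}\label{thm:upper}
For every $0<\eps\le 1/2$, a linear sketch of size $\Ot(n^{2-3\eps})$, maintained in one pass over a
dynamic graph stream, yields a matching with $\Omega(\opt/n^\eps)$ edges with high probability. The graph
need not be bipartite.
\end{theorem}

Storing one edge for each of many pairs of vertex groups is the approach of~\cite{AKLY15}, and keeping
the monochromatic edges of a random coloring comes from Chitnis et al.~\cite{CCE16}. Both papers guess
$\opt$ and use hash functions of polynomial independence. The first then makes several balls-and-bins
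estimates, and the second follows a greedy matching through many rounds of sampling. We intersect the
color classes with \emph{fixed} blocks of about $n^{2\eps}$ vertices. No guess is then needed, and the
analysis never involves more than two edges of an optimal matching at a time.

The second half says that the exponent cannot be improved.

\begin{theorem}\label{thm:lower}
Fix constants $c,\eps>0$ and $0<p\le1$. A linear sketch that finds a $cn^\eps$-approximate matching
with probability at least $p$ on every simple bipartite $n$-vertex graph has size
$\Omega(n^{2-3\eps})$.
\end{theorem}

The bound in~\cite{AKLY15} is $n^{2-3\eps-o(1)}$. Its proof hides large induced matchings inside dense
Ruzsa--Szemer\'edi graphs. We observe that it is enough to hide \emph{one edge at a time}, inside a
complete bipartite graph. By linearity, whatever the sketch reveals about that edge is already revealed
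by the sketch of this subgraph alone, in which all pairs are symmetric. The subgraphs used for different
edges overlap almost entirely, and this does no harm.

The hard graph itself is not new. It is essentially Konrad's construction~\cite{Konrad15} with vertex
groups of size one, a choice ruled out there because the players hold disjoint sets of edges. It is also
the graph left after the deletions in~\cite{DK20}. Hiding one private edge among edges to a common set
of vertices appears earlier in work of Dobzinski, Nisan, and Oren~\cite{DNO14}.

\paragraph{Recent related work.}
The simplest earlier proof of the lower bound that we know is due to Dark and Konrad~\cite{DK20}, who
first obtained $\Omega(n^{2-3\eps})$ and first avoided Ruzsa--Szemer\'edi graphs. They reduce Augmented
Index to a two-dimensional variant, and solve that variant by a vote among $\Theta(n^\eps)$ runs of the
matching algorithm on randomly masked and permuted inputs. Here Lemma~\ref{lem:bit} replaces these steps.
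Their theorem, stated for success probability $9/10$, covers all dynamic streaming algorithms, whereas
ours, like that of~\cite{AKLY15}, concerns linear sketches. As in~\cite{DK20}, a failing run may output
non-edges. On the algorithmic side, Assadi and Shah~\cite{AS22} removed the logarithmic factors for
$\eps<1/2$ by a considerably more involved construction.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the standard tools. Sections~\ref{sec:upper} and~\ref{sec:lower} prove
Theorems~\ref{thm:upper} and~\ref{thm:lower}, and Section~\ref{sec:conc} concludes.
Appendix~\ref{app:sampler} reproves the standard sampler. Appendix~\ref{app:players}, which neither
theorem needs, recovers the communication bound that serves as an intermediate step in~\cite{AKLY15}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\ell_0$-Samplers}

We need only a weak form of $\ell_0$-sampling, in which the returned edge may be arbitrary.

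\begin{lemma}[\cite{FIS08,JST11}]\label{lem:sampler}
For any given set $F$ of vertex pairs and $0<\delta\le1/2$, there is a linear sketch of size
$O(\log^2 n\cdot\log(1/\delta))$, called a \emph{sampler}, that returns either an edge of $G$ in $F$ or
nothing. If $G$ has an edge in $F$, the sampler fails to return one with probability at most $\delta$.
\end{lemma}

\subsection{Entropy}

Let $H$ denote Shannon entropy in bits. We use the chain rule, the fact that conditioning does not
increase entropy, and the fact that a variable with at most $2^s$ values has entropy at most
$s$~\cite{CT06}. In particular, if $X$ is uniform on $\{0,1\}^B$ and $f$ takes at most $2^s$ values, then
\begin{equation}\label{eq:index}
\sum_{e\in B}H(X_e\mid f(X))\;\ge\;H(X\mid f(X))\;\ge\;|B|-s .
\end{equation}
This is the usual bound for the Index problem. We also use a form of Fano's inequality.

\begin{lemma}\label{lem:fano}
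Let $Y\in\{0,1\}^m$ and $W$ be random variables, and let $J\subseteq[m]$ be determined by $W$. Suppose
that with probability at least $\gamma$, we have $|J|\ge r$ and $Y_j=1$ for all $j\in J$. Then
$H(Y\mid W)\le m+1-\gamma r$.
\end{lemma}
\begin{proof}
Let $I$ indicate this event. Given $W$ and $I=1$, the vector $Y$ has at most $2^{m-r}$ possible values.
Hence $H(Y\mid W)\le H(I)+H(Y\mid W,I)\le 1+m-r\Pr[I=1]$.
\end{proof}

\section{An $O(\alpha)$-approximation using $\Ot(n^2/\alpha^3)$ space}\label{sec:upper}

Theorem~\ref{thm:upper} is the case $\alpha=\lfloor n^\eps\rfloor$ of the next statement.

\begin{theorem}\label{thm:upper-formal}
For every integer $1\le\alpha\le\sqrt n$, there is a linear sketch of size $\Ot(n^2/\alpha^3)$ that finds
a $128\alpha$-approximate matching with high probability.
\end{theorem}

\textbox{Algorithm 1.}{
\begin{itemize}
\item \textbf{Pre-processing:} Cut $V$ into $b=\lceil n/\alpha^2\rceil$ \emph{blocks} $V_1,\dots,V_b$ of
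at most $\alpha^2$ consecutive vertices. Let $q$ be the power of two in $[4\alpha,8\alpha)$, and draw a
$4$-wise independent uniform coloring $h:V\to[q]$. For each $i\le j$ and each color $a$, call the set
$(V_i\cup V_j)\cap h^{-1}(a)$ a \emph{cell}.
\item \textbf{Streaming updates:} Maintain one sampler for the pairs inside each cell, and one for all
pairs, each with $\delta=1/(200n^2)$.
\item \textbf{Post-processing:} Output a maximum matching among the returned edges.
\end{itemize}}

The coloring takes $O(\log n)$ bits: use a random polynomial of degree at most three over a binary field
and truncate its values. There are at most $qb^2+1\le 32n^2/\alpha^3+1$ samplers. So the size is
$\Ot(n^2/\alpha^3)$, and the probability that some sampler fails is less than $1/6$.

Fix a maximum matching $M^*$. Call an edge of $M^*$ \emph{active} if its endpoints have the same color.
Two active edges \emph{collide} if they have the same color and touch a common block. Let $X$ be the
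number of active edges, let $C$ be the number of colliding pairs, and put $\mu=\opt/q$.

\begin{lemma}\label{lem:collisions}
If $\mu\ge16$, then $X-C\ge\mu/4$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
The edges of $M^*$ are active pairwise independently, each with probability $1/q$. Thus $X$ has mean
$\mu$ and variance at most $\mu$, and Chebyshev's inequality gives $\Pr[X\le\mu/2]\le4/\mu\le1/4$.

An edge of $M^*$ shares a block with at most $2\alpha^2$ others, so at most $\alpha^2\opt$ pairs can
collide. Such a pair collides when its four endpoints get one color, which has probability $q^{-3}$.
Thus $\Ex[C]\le\alpha^2\opt/q^3\le\mu/16$, and Markov's inequality gives $\Pr[C\ge\mu/4]\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper-formal}]
Each active edge lies in the cell specified by its color and the blocks of its endpoints. Discard one
edge from every colliding pair. At least $X-C$ active edges remain, and their cells are pairwise
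disjoint. If no sampler fails, each of these cells returns an edge, so the output has at least $X-C$
edges. When $\mu\ge16$ we apply Lemma~\ref{lem:collisions}. When $0<\mu<16$, the single edge from the
sampler for all pairs already exceeds $\mu/16$. In both cases, with probability at least $1/2-1/6=1/3$,
the output has at least $\mu/16\ge\opt/(128\alpha)$ edges. It is always a matching of $G$, so we run
$O(\log n)$ independent copies and keep the largest output.
\end{proof}

\section{An $\Omega(n^2/\alpha^3)$ lower bound for $\alpha$-approximation}\label{sec:lower}

\begin{theorem}\label{thm:lower-formal}
Let $0<p\le1$ and $1\le\alpha\le pn/400$. If a linear sketch of size $s$ finds an $\alpha$-approximate
matching with probability at least $p$ on every simple bipartite $n$-vertex graph, then
$s\ge pn^2/(90\alpha)^3$.
\end{theorem}

Taking $\alpha=cn^\eps$ gives Theorem~\ref{thm:lower} for $\eps<1$. For $\eps\ge1$ it suffices to note that
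$s\ge1$, because an answer that ignores the input cannot find the edge of a random one-edge graph with
constant probability.

By averaging, we fix the coins so that the sketch succeeds with probability at least $p$ on the
following random input.

\textbox{The hard input distribution.}{
\begin{itemize}
\item \textbf{Parameters:} $m=\lfloor n/4\rfloor$ and $r=\lfloor m/(9\alpha)\rfloor$. Fix disjoint sets
$L,R\subseteq V$ of $m+r$ vertices each. All other vertices are isolated.
\item Choose uniformly and independently a sequence $u_1,\dots,u_m$ of distinct vertices of $L$ and a
sequence $v_1,\dots,v_m$ of distinct vertices of $R$. Let $\Pi$ denote this choice. The pairs
$e_i=(u_i,v_i)$ are \emph{special}. The unchosen vertices form sets $S\subseteq L$ and $T\subseteq R$ of
size $r$, and are called \emph{hubs}.
\item A pair in $L\times R$ is \emph{allowed} if it is special or contains a hub. Make each allowed pair
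an edge independently with probability $1/2$, and let $x$ be the resulting $0/1$ vector.
\end{itemize}}

The assumption on $\alpha$ gives $m\ge n/5$, and therefore $r\ge n/(90\alpha)\ge4/p$ and
$m\ge9r\ge36/p$.

Let $Z=Ax$ be the sketch, and let $Y_i=x_{e_i}$ for $i\in[m]$. We bound $H(Y\mid Z,\Pi)$ from both sides.
A good matching reveals about $r$ of the $m$ bits of $Y$, while the sketch carries only about $s/r^2$ bits
of information on each of them.

\begin{claim}\label{clm:output}
$H(Y\mid Z,\Pi)\le m+1-pr/2$.
\end{claim}
\begin{proof}
The $Y_i$ are independent fair bits. By Chebyshev's inequality, $\opt\ge\sum_iY_i\ge m/3$ except with
probability $9/m\le p/2$. So with probability at least $p/2$, the output is a matching of $G$ with at
least $m/(3\alpha)\ge3r$ edges. At most $2r$ of these contain a hub, and the others are special. Apply
Lemma~\ref{lem:fano} with $W=(Z,\Pi)$ and $J=\{i: e_i\text{ is in the output}\}$.
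\end{proof}

\begin{lemma}\label{lem:bit}
For every $i\in[m]$, we have $H(Y_i\mid Y_1,\dots,Y_{i-1},Z,\Pi)\ge1-s/(r+1)^2$.
\end{lemma}
\begin{proof}
The set $B=(S\cup\{u_i\})\times(T\cup\{v_i\})$ is determined by $\Pi$, so it suffices to prove the bound
conditioned on each value of $B$. Fix one. Write $x=x'+x''$, where $x'$ is supported on $B$ and $x''$ on
its complement. Then:
\begin{enumerate}
\item[(i)] All pairs in $B$ are allowed, so $x'$ is uniform on $\{0,1\}^B$ and independent of $(x'',\Pi)$.
\item[(ii)] By symmetry among the rows of $B$ and among its columns, $e_i$ is uniform in $B$.
\item[(iii)] The triple $(Ax',x'',\Pi)$ determines $Z=Ax'+Ax''$. It also determines
$Y_1,\dots,Y_{i-1}$, since $e_i$ is the only special pair in $B$.
\end{enumerate}
As $x'$ is itself a simple bipartite graph, $Ax'$ takes at most $2^s$ values. Using (iii), then (i) and
(ii), and then~\eqref{eq:index}, we get
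\[
H(Y_i\mid Y_1,\dots,Y_{i-1},Z,\Pi)\;\ge\;H(x'_{e_i}\mid Ax',x'',\Pi)
\;=\;\frac1{|B|}\sum_{e\in B}H(x'_e\mid Ax')\;\ge\;1-\frac{s}{|B|}.
\]
Finally, $|B|=(r+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-formal}]
By the chain rule, Lemma~\ref{lem:bit}, and Claim~\ref{clm:output},
\[
m-\frac{ms}{(r+1)^2}\;\le\;H(Y\mid Z,\Pi)\;\le\;m+1-\frac{pr}{2}\;\le\;m-\frac{pr}{4}.
\]
Hence $s\ge pr^3/(4m)\ge pr^3/n\ge pn^2/(90\alpha)^3$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Each proof accounts directly for the quantity $n^2/\alpha^3$. The algorithm stores one edge for each of
about $\alpha$ colors and $(n/\alpha^2)^2$ pairs of blocks. In the lower bound, each of about $n$ special
pairs hides among $(n/\alpha)^2$ others, so a sketch of size $s$ reveals about $s\alpha^2/n$ bits on them
in total, while a good matching reveals about $n/\alpha$. Linearity enters only through the identity
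$Z=Ax'+Ax''$. The lower bound therefore holds for any summary whose value on an edge-disjoint union of
two graphs is determined by the coins and its values on the two parts.

\begin{thebibliography}{99}

\bibitem{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem{AMS12}
N.~Alon, A.~Moitra, and B.~Sudakov.
Nearly complete graphs decomposable into large induced matchings and their applications.
In \emph{STOC}, 2012.

\bibitem{AKLY15}
S.~Assadi, S.~Khanna, Y.~Li, and G.~Yaroslavtsev.
Tight bounds for linear sketches of approximate matchings. arXiv:1505.01467, 2015.
See also their paper Maximum matchings in dynamic graph streams and the simultaneous communication model,
in \emph{SODA}, 2016.

\bibitem{AS22}
S.~Assadi and V.~Shah.
An asymptotically optimal algorithm for maximum matching in dynamic streams.
In \emph{ITCS}, 2022. arXiv:2201.12710.

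\bibitem{Behrend46}
F.~A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA} 32, 1946.

\bibitem{CCE16}
R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi, A.~McGregor, M.~Monemizadeh, and S.~Vorotnikova.
Kernelization via sampling with applications to dynamic graph streams. arXiv:1505.01731, 2015.

\bibitem{CT06}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}, 2nd edition. Wiley, 2006.

\bibitem{DK20}
J.~Dark and C.~Konrad.
Optimal lower bounds for matching and vertex cover in dynamic graph streams.
In \emph{CCC}, 2020. arXiv:2005.11116.

\bibitem{DNO14}
S.~Dobzinski, N.~Nisan, and S.~Oren.
Economic efficiency requires interaction. In \emph{STOC}, 2014. arXiv:1311.4721.

\bibitem{FKMSZ05}
J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang.
On graph problems in a semi-streaming model. \emph{Theor. Comput. Sci.} 348, 2005.

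\bibitem{FIS08}
G.~Frahling, P.~Indyk, and C.~Sohler.
Sampling in dynamic data streams and applications. \emph{Int. J. Comput. Geom. Appl.} 18, 2008.

\bibitem{Ganguly07}
S.~Ganguly. Counting distinct items over update streams. \emph{Theor. Comput. Sci.} 378, 2007.

\bibitem{JST11}
H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos.
Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems.
In \emph{PODS}, 2011.

\bibitem{Konrad15}
C.~Konrad. Maximum matching in turnstile streams. In \emph{ESA}, 2015. arXiv:1505.01460.

\bibitem{RS78}
I.~Z. Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
\emph{Coll. Math. Soc. J. Bolyai} 18, 1978.

\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:sampler}}\label{app:sampler}

This is the standard construction; see~\cite{FIS08,Ganguly07}. Number the pairs $1,\dots,\binom n2$. Let
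$D$ be the power of two in $[2n^2,4n^2)$, and draw a pairwise independent uniform map $g$ from pairs to
$[D]$. For each $0\le j\le\log_2 D$, put $F_j=\{e\in F:g(e)\le D/2^j\}$ and store the three counters
$c_\ell=\sum_{e\in F_j}e^\ell x_e$ for $\ell=0,1,2$. We have $x\ge0$ and
\[
c_0c_2-c_1^2=\sum_{e,f\in F_j,\ e<f}x_ex_f(e-f)^2 .
\]
So $F_j$ contains exactly one pair with $x_e>0$ if and only if $c_0>0$ and $c_0c_2=c_1^2$. In that case we
return this pair, which is $c_1/c_0$.

Suppose $F$ contains $d\ge1$ pairs with $x_e>0$, and take $j$ with $\theta=d/2^j\in(1/4,1/2]$. By pairwise
independence and a union bound, exactly one of them lies in $F_j$ with probability at least
$\theta(1-\theta)\ge3/16$. The counters and $g$ take $O(\log^2n)$ bits, and $O(\log(1/\delta))$ independent
copies reduce the failure probability to $\delta$. \qed

\subsection{The simultaneous model with few players}\label{app:players}

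In this model, each of $k$ players holds a graph on $V$ and sends one message to a coordinator, who must
output a matching of the union. The graphs may overlap, and the coins are public. The sketching lower
bound of~\cite{AKLY15} is deduced from a bound in this model with only $n^{\eps+o(1)}$ players. Our
entropy calculation gives that bound as well. Induced matchings serve only to keep $k$ small.

\begin{theorem}\label{thm:players}
Fix $c>0$, $0<p\le1$, and $0<\eps<1$. For some $k=n^{\eps+o(1)}$, every $k$-player simultaneous protocol
with $s$-bit messages that finds a $cn^\eps$-approximate matching with probability at least $p$ has
$s\ge n^{2-3\eps-o(1)}$.
\end{theorem}

We use the following classical graphs~\cite{RS78}, built by the sphere method of~\cite{Behrend46,AMS12}.
A matching is \emph{induced} if no other edge joins two of its vertices.

\begin{claim}\label{clm:rs}
There is a bipartite graph $\Gamma$ with at most $r$ vertices per side whose edges split into
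$t\ge r^{1-o(1)}$ induced matchings $M_1,\dots,M_t$ of a common size $w=r^{1-o(1)}$.
\end{claim}
\begin{proof}
Let $d=\lceil\sqrt{\log_2 r}\rceil$, $K=\lfloor r^{1/d}\rfloor$, and $N=K^d$, so that $r/2^d\le N\le r$.
Both sides are copies of $[K]^d$. Some squared distance $\rho$ is attained by at least $N^2/(dK^2)$ pairs
$(a,b)$. Make these pairs the edges, and sort them into at most $2^dN$ classes by the value of $a+b$.

Distinct edges $(a,b)$ and $(a',b')$ of one class have $a\ne a'$ and $b\ne b'$. The parallelogram law
gives $\|a-b'\|^2+\|a-a'\|^2=\rho$, so $(a,b')$ is not an edge. Thus every class is an induced matching.
Cut the classes into pieces of size $w=\lfloor N/(2^{d+1}dK^2)\rfloor$ and delete the leftovers. At least
$N^2/(2dK^2)$ edges remain, so $t\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:players}]
Take $m$ and $r$ as in Section~\ref{sec:lower} with $\alpha=cn^\eps$, and let
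$k=\lceil m/w\rceil=n^{\eps+o(1)}$. The hubs are the vertices of $\Gamma$. For each player $i$, choose
$\lambda_i\in[t]$ uniformly and independently, and form a copy of $\Gamma$ in which the endpoints of
$M_{\lambda_i}$ are replaced by fresh vertices. The copied edges of $M_{\lambda_i}$ are the special pairs.
Since $M_{\lambda_i}$ is induced, every other edge of the copy contains a hub. Each side now has at most
$r+kw\le n/2$ vertices, and we relabel each side by an independent uniform permutation.

Let $\Pi$ denote all these choices, and let $\sigma_i$ be the resulting embedding of $\Gamma$ as the $i$-th
copy. Whatever $\lambda_i$ is, $\sigma_i$ is a uniform side-preserving injection, so $\sigma_i$ and
$\lambda_i$ are independent. Draw independent uniform $X^1,\dots,X^k\in\{0,1\}^{E(\Gamma)}$, and give
player $i$ the graph $\sigma_i(X^i)$. Fix the coins by averaging. Let $Z_i$ be the message of player $i$,
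let $Y^i=X^i_{M_{\lambda_i}}$, and write $Z=(Z_i)_i$ and $Y=(Y^i)_i$.

Given $\Pi$, the pairs $(Y^i,Z_i)$ are independent, and $Z_i$ is a function of $(\sigma_i,X^i)$. Hence
\[
H(Y\mid Z,\Pi)=\sum_{i=1}^k\frac1t\sum_{\lambda=1}^tH(X^i_{M_\lambda}\mid Z_i,\sigma_i)
\ge\sum_{i=1}^k\frac{H(X^i\mid Z_i,\sigma_i)}{t}\ge kw-\frac{ks}{t}.
\]
There are $kw\ge m$ disjoint special pairs and at most $2r$ hubs, so the proof of Claim~\ref{clm:output}
gives $H(Y\mid Z,\Pi)\le kw+1-pr/2$. As $r=\Theta(n^{1-\eps})$, we conclude that
$s\ge t(pr/2-1)/k\ge n^{2-3\eps-o(1)}$.
\end{proof}

\end{document}
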